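\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Conjecture}
\newdefinition{rem}{Remark}[section]
\newproof{pf}{Proof}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\begin{frontmatter}

\title{Irreducibility and the commutant of the Koopman representations of
${\rm GL}_0(2\infty,{\mathbb R})$ on any finite number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\GL_0(2\infty,\R)$ acts from the right on the space $X_m$ of real matrices with $m$ infinite rows. Kosyak announced that the Koopman representation attached to a Gaussian product measure on $X_m$ is irreducible exactly when the measure is singular to all its non-trivial left translates by $\GL(m,\R)$. This was proved for $m\le2$ by Kosyak and for $m=3$ by Kosyak and Moree. We prove it for every $m$, and for all ergodic quasi-invariant Gaussian measures of full rank, with no independence assumption. For these measures we also show that the commutant is generated by the admissible left translations, and we classify the representations up to equivalence. For non-Gaussian product measures the criterion is false, and we find the correct one in terms of the Fourier algebra of $\GL(m,\R)$. The same construction disproves the Ismagilov conjecture for the group of finite upper triangular real matrices.
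\end{abstract}

\end{frontmatter}
\tableofcontents

\section{Introduction}

\subsection{Regular representations and the Ismagilov conjecture}
An infinite-dimensional group $G$ has no Haar measure. As a substitute one takes a topological group $\tilde G$ in which $G$ is dense, and a measure $\mu$ on $\tilde G$ that is quasi-invariant under the right translations by $G$. This gives the {\it right regular representation} $T^{R,\mu}$ of $G$ in $L^2(\tilde G,\mu)$. A left translation $L_t$ that preserves the class of $\mu$ gives an operator commuting with $T^{R,\mu}$, and so does an invariant function. The following conjecture says that nothing else can cause reducibility. We write $\mu^f$ for the image of $\mu$ under $f$, $\sim$ for equivalence and $\perp$ for singularity of measures.

\begin{co}[Ismagilov, see {\cite[Conjecture 1.1]{Kos19}}]\label{co.Ism}
The representation $T^{R,\mu}$ is irreducible if and only if $\mu$ is $G$-ergodic and $\mu^{L_t}\perp\mu$ for all $t\in G\setminus\{e\}$.
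\end{co}

The basic example is the group $\tilde G=B^\N$ of all real upper triangular matrices of infinite order with units on the diagonal, and its subgroup $G=B_0^\N$ of matrices with finitely many non-zero entries above the diagonal. Here Kosyak proved the conjecture for centered Gaussian product measures \cite{Kos92}. In \cite{Kos19} the general case is listed as open. See the monograph \cite{Kos18} for further results.

\subsection{Koopman representations}
Any action of $G$ on a space $X$ with a quasi-invariant measure $\mu$ defines a unitary representation in $L^2(X,\mu)$, the {\it Koopman representation}. The role of the left translations is now played by the centralizer $Z$ of the action in ${\rm Aut}(X)$. Automorphisms that agree almost everywhere are identified.

\begin{co}[Kosyak, {\cite[Conjecture 1.5]{Kos19}}]\label{co.irr}
The Koopman representation is irreducible if and only if $\mu$ is $G$-ergodic and $\mu^g\perp\mu$ for all $g\in Z\setminus\{e\}$.
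\end{co}

\begin{co}[Kosyak, {\cite[Conjecture 1.6]{Kos19}}]\label{co.com}
The commutant of the Koopman representation is generated by the Koopman operators of those $g\in Z$ for which $\mu^g\sim\mu$.
\end{co}

Neither statement holds for all actions: see \cite{Kos19} for finite and compact groups and \cite{KosFp} for triangular matrices over a finite field. The problem is to find out where they do hold.

\subsection{The action of $\GL_0(2\infty,\R)$ on $m$ rows}
For this action and for products of one-dimensional Gaussian measures, Conjecture~\ref{co.irr} is stated for all $m$ in \cite[Theorem 2.1]{Kos19} and proved there for $m\le2$. Kosyak and Moree \cite{KM25} proved the case $m=3$, which is the best earlier result known to us. Both proofs approximate coordinates or partial derivatives by combinations of generators, and split into many cases according to which series diverge. One of their ingredients is extended to all $m$ in \cite{Kos25}.

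For finitely many columns, the analogue of Conjecture~\ref{co.com} is an instance of Howe duality \cite{Howe}. For infinitely many columns and the standard complex Gaussian measure, the commutant is generated by a compact group of left translations. This is due to Olshanski and Nessonov, see \cite{Olsh} and \cite[Theorem 0.1]{Nes}.

We prove Conjectures~\ref{co.irr} and \ref{co.com} for this action, for all $m$ and all ergodic quasi-invariant Gaussian measures of full rank (Theorems~\ref{t.irr} and \ref{t.com}), and decide when two of the representations are equivalent (Theorem~\ref{t.eq}). We then ask whether the measure has to be Gaussian. Theorem~\ref{t.prod} gives the exact criterion for non-Gaussian product measures. Theorem~\ref{t.ex} shows that for such measures Conjectures~\ref{co.irr} and \ref{co.com} fail for every $m$, and that Conjecture~\ref{co.Ism} fails for $B_0^\N$.

\section{Representations of the group $\GL_0(2\infty,\R)$}

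\subsection{The space and the measures}
The group $G=\GL_0(2\infty,\R)$ consists of the invertible real matrices, indexed by ${\mathbb Z}\times{\mathbb Z}$, that differ from the unit matrix in finitely many entries. The order of the indices plays no role, so we renumber them by $\N$. Then $G=\bigcup_NG_N$ with $G_N=\GL(N,\R)$.

Let $X_m$ be the space of all real matrices $x=(x_{kn})$, $1\le k\le m$, $n\in\N$, with the product topology. We write $x_n\in\R^m$ for the $n$-th column, $x_{\le N}$ for the first $N$ columns and $x_{>N}$ for the remaining ones. The space of real $m\times N$ matrices is denoted by $X_{m,N}$. The group $G$ acts on $X_m$ from the right, and
$$K=\GL(m,\R)$$
acts from the left by $L_sx=sx$. We abbreviate $\mu^{L_s}$ to $\mu^s$.

Let $\M_m$ be the set of $G$-quasi-invariant Borel probability measures on $X_m$ for which the rows of $x$ are linearly independent almost everywhere. A measure $\mu\in\M_m$ is {\it ergodic} if every measurable $f$ with $f(xt)=f(x)$ a.e. for each $t\in G$ is constant a.e. It is {\it Gaussian} if all finite linear combinations of the entries $x_{kn}$ have Gaussian laws.

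If probability measures $\mu_n$ on $\R^m$ are equivalent to Lebesgue measure, then $\otimes_n\mu_n$ belongs to $\M_m$. It is ergodic by Lemma~\ref{l.qi} below and Kolmogorov's zero-one law. This covers the measures of \cite{Kos19,KM25},
$$
d\mu^m_{(b,a)}(x)=\bigotimes_{k,n}(b_{kn}/\pi)^{1/2}\exp\big(-b_{kn}(x_{kn}-a_{kn})^2\big)dx_{kn},
\quad b_{kn}>0,\ a_{kn}\in\R .
$$

For $\mu\in\M_m$ let $H_\mu=\{s\in K\mid\mu^s\sim\mu\}$ be the group of {\it admissible} left translations. Two commuting unitary representations act in $L^2(X_m,\mu)$:
\begin{align*}
(T^{R,\mu}_tf)(x)&=\big(d\mu(xt)/d\mu(x)\big)^{1/2}f(xt),&&t\in G,\\
(T^{L,\mu}_sf)(x)&=\big(d\mu(s^{-1}x)/d\mu(x)\big)^{1/2}f(s^{-1}x),&&s\in H_\mu .
\end{align*}
Set ${\mathfrak A}^\mu=(T^{R,\mu}_t\mid t\in G)''$.

\begin{rem}\label{r.centr}
For ergodic $\mu\in\M_m$ the centralizer $Z$ is $L(K)$. Indeed, let $\phi$ be a Borel bijection of $X_m$ commuting with $G$. Let $v$ be a finitely supported column vector and let $l$ lie outside its support. Then $xv=0$ if and only if $I+ve_l^{T}\in G$ fixes $x$. Since $x$ and $\phi(x)$ have the same stabilizer, they annihilate the same vectors $v$. So for $x$ of rank $m$ we have $\phi(x)=s(x)x$ with a unique $s(x)\in K$. The function $s(x)$ is Borel and $G$-invariant, hence constant a.e.
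\end{rem}

\subsection{Gaussian measures}

\begin{thm}\label{t.irr}
Let $m\in\N$ and let $\mu\in\M_m$ be Gaussian. The representation $T^{R,\mu}$ is irreducible if and only if
\par 1) $\mu^s\perp\mu$ for all $s\in\GL(m,\R)\setminus\{e\}$,
\par 2) $\mu$ is ergodic.

In particular, for $\mu=\mu^m_{(b,a)}$ irreducibility is equivalent to 1).
\end{thm}

\begin{thm}\label{t.com}
Let $\mu\in\M_m$ be Gaussian and ergodic. Then $H_\mu$ is a real algebraic subgroup of $\GL(m,\R)$, the representation $T^{L,\mu}$ is a multiple of the left regular representation of $H_\mu$, and
\begin{equation}\label{e.com}
({\mathfrak A}^\mu)'=(T^{L,\mu}_s\mid s\in H_\mu)''.
\end{equation}
\end{thm}

Thus the commutant is isomorphic to the group von Neumann algebra of $H_\mu$. For example, if $H_\mu$ is compact, then $T^{R,\mu}=\bigoplus_{\sigma\in\widehat{H}_\mu}(\dim\sigma)\,T_\sigma$ with non-zero, irreducible and pairwise inequivalent $T_\sigma$.

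\begin{thm}\label{t.eq}
Let $\mu\in\M_m$ and $\nu\in\M_{m'}$ be Gaussian and ergodic. If $m=m'$ and $\mu^s\sim\nu$ for some $s\in\GL(m,\R)$, then $T^{R,\mu}$ and $T^{R,\nu}$ are unitarily equivalent. Otherwise there is no non-zero intertwining operator between them.
\end{thm}

Gaussianity enters the sufficiency proofs only through the next lemma. It says that uncountably many singularities can be witnessed by one pair of sets. It is proved in Section~\ref{s.key}.

\begin{lem}\label{l.key}
Let $\mu,\nu\in\M_m$ be Gaussian and ergodic, and put $S=\{s\in K\mid\mu^s\sim\nu\}$. Then $S$ is the set of common zeros in $K$ of a family of polynomials of degree at most $2$. There are Borel sets $X',X''\subset X_m$ with $\mu(X')=\nu(X'')=1$ such that
$$x\in X',\quad s\in K,\quad sx\in X''\qquad\Longrightarrow\qquad s\in S.$$
\end{lem}

\begin{rem}
{\it The idea of the proof.} As in \cite{Kos19}, we find a large abelian subalgebra of ${\mathfrak A}^\mu$ and then use ergodicity. The subalgebra is obtained in a different way.
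\par 1) For every $\mu\in\M_m$, the algebra ${\mathfrak A}^\mu$ contains all bounded functions of the linear span of the rows of $x$. No approximation is needed for this.
\par 2) The row span determines $x$ up to the left action of $K$. By Lemma~\ref{l.key}, on a set of full measure it determines $x$ up to $H_\mu$.
\par 3) Hence ${\mathfrak A}^\mu$ contains all $H_\mu$-invariant functions. If $H_\mu=\{e\}$, these form the maximal abelian algebra $L^\infty(X_m,\mu)$.
\end{rem}

\subsection{Non-Gaussian product measures}
Let $\mu=\otimes_n\mu_n$, where each probability measure $\mu_n$ on $\R^m$ is equivalent to Lebesgue measure. Consider the Hellinger integrals
$$
\varphi_n(s)=\int_{\R^m}\sqrt{\frac{d\mu_n^s}{dx}\,\frac{d\mu_n}{dx}}\;dx>0,\qquad
\Phi_N(s)=\prod_{n\le N}\varphi_n(s),\qquad s\in K.
$$
By Kakutani's theorem \cite{Kak}, $\mu^s\perp\mu$ if $\Phi_N(s)\to0$, and $\mu^s\sim\mu$ otherwise. So condition 1) of Theorem~\ref{t.irr} says that $\Phi_N\to0$ pointwise on $K\setminus\{e\}$. The correct condition replaces pointwise convergence by convergence in the Fourier algebra ${\rm A}(K)$, whose definition is recalled in Section~\ref{s.four}.

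\begin{thm}\label{t.prod}
For $\mu=\otimes_n\mu_n$ as above, $T^{R,\mu}$ is irreducible if and only if
\begin{equation}\label{e.four}
\lim_{N\to\infty}\Vert u\,\Phi_N\Vert_{{\rm A}(K)}=0\quad\text{for all }u\in{\rm A}(K)\text{ with }u(e)=0.
\end{equation}
\end{thm}

Condition (\ref{e.four}) is strictly stronger than pointwise convergence.

\begin{thm}\label{t.ex}
(a) For every $m\in\N$ there is an ergodic $\mu\in\M_m$ such that $\mu^s\perp\mu$ for all $s\in\GL(m,\R)\setminus\{e\}$, but $T^{R,\mu}$ is reducible.

(b) There is a right $B_0^\N$-quasi-invariant and ergodic probability measure $\mu$ on $B^\N$ such that $\mu^{L_s}\perp\mu$ for all $s\in B^\N\setminus\{e\}$, but the right regular representation of $B_0^\N$ in $L^2(B^\N,\mu)$ is reducible.

In both cases $\mu$ is a product of one-dimensional measures equivalent to Lebesgue measure.
\end{thm}

In (b) the singularity holds for all left translations by $\tilde G$, not only by $G$. For measures on $X_m$ that are neither Gaussian nor product measures we prove only a sufficient condition for (\ref{e.com}), Lemma~\ref{l.suff}.

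\section{The proofs for Gaussian measures}

If $\mu\sim\mu'$ are $\sigma$-finite, multiplication by $(d\mu/d\mu')^{1/2}$ is a unitary operator $L^2(\mu)\to L^2(\mu')$. It intertwines the Koopman operators and the multiplication operators. We pass to equivalent measures in this way without further comment.

\subsection{Quasi-invariant measures on $X_m$}
Denote by $\mu_{>N}$ the law of $x_{>N}$ and by $dx_{\le N}$ the Lebesgue measure on $X_{m,N}$.

\begin{lem}\label{l.qi}
Let $\mu\in\M_m$. Then $\mu\sim dx_{\le N}\otimes\mu_{>N}$ for every $N$. The measure $\mu$ is ergodic if and only if the tail $\sigma$-algebra $\bigcap_N\sigma(x_{>N})$ is $\mu$-trivial.
\end{lem}
\begin{pf}
For $M\ge\max(m,N)$ let $\kappa_M$ be the restriction of $\mu$ to the $G_M$-invariant set $\{{\rm rank}\,x_{\le M}=m\}$. By quasi-invariance and Fubini's theorem, a Borel set $E$ is $\kappa_M$-null if and only if $\{t\in G_M\mid xt\in E\}$ is Haar null for $\kappa_M$-a.e. $x$. If $x_{\le M}$ has rank $m$, the linear map $t\mapsto x_{\le M}t$ from the $M\times M$ matrices to $X_{m,M}$ is onto. So this set of $t$ is null if and only if the section of $E$ over $x_{>M}$ is Lebesgue null.

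Therefore $\kappa_M$ is equivalent to the product of $dx_{\le M}$ and a finite measure, and hence to the product of $dx_{\le N}$ and a finite measure. Since $\mu\sim\sum_M2^{-M}\kappa_M$, the same is true of $\mu$. The second factor is necessarily equivalent to $\mu_{>N}$.

Tail sets are $G$-invariant, so ergodicity implies tail triviality. Conversely, let $f$ be bounded, real and invariant. For $N\ge m$ the group $G_N$ is transitive on the matrices of rank $m$ in $X_{m,N}$, so $f$ agrees a.e. with a function $f_N(x_{>N})$. Then $f=\limsup f_N$ a.e., and the latter function is tail measurable.
\qed\end{pf}

\subsection{Functions of the row span}
By Lemma~\ref{l.qi}, the open set $X_m^*=\{x\mid x_{\le m}\in K\}$ has full measure for every $\mu\in\M_m$. On this set define the continuous map
$$y(x)=(x_{\le m})^{-1}x\in X_m .$$
Clearly $y(x)=y(x')$ if and only if $x'\in Kx$.

\begin{lem}\label{l.row}
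Let $\mu\in\M_m$, $\nu\in\M_{m'}$, and let $A$ be a bounded operator with $AT^{R,\mu}_t=T^{R,\nu}_tA$ for all $t\in G$. If $m\ne m'$, then $A=0$. If $m=m'$, then $A$ intertwines the operators of multiplication by $F\circ y$, for every bounded Borel function $F$ on $X_m$.
\end{lem}
\begin{pf}
Fix $N\ge\max(m,m')$ and write $x=(x',x'',x_{>2N})$ with $x',x''\in X_{m,N}$. Replace $\mu$ by $dx'\,dx''\otimes\mu_{>2N}$. For a real $N\times N$ matrix $b$ put
$t(b)=\left(\begin{smallmatrix}I&b\\0&I\end{smallmatrix}\right)\in G_{2N}$. Then
$$(T^{R,\mu}_{t(b)}f)(x',x'',x_{>2N})=f(x',x''+x'b,x_{>2N}).$$
Take the Fourier transform in $x''$, with dual variable $w\in X_{m,N}$. The operator $T^{R,\mu}_{t(b)}$ becomes multiplication by $\exp(i\,{\rm tr}(zb))$, where $z=w^Tx'$ is an $N\times N$ matrix. So the spectral measure of the abelian group $\{T^{R,\mu}_{t(b)}\}$ consists of the multiplications by $1_E(z)$. The same applies to $\nu$. The operator $A$ intertwines the two spectral measures, and hence all bounded Borel functions of $z$.

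The matrix $z$ has rank $m$ a.e. for $\mu$, and rank $m'$ a.e. for $\nu$. If $m\ne m'$, the two spectral measures live on disjoint sets, and $A=0$.

Let $m=m'$. The first $m$ rows of $z$ form the matrix $z^0=(w_{\le m})^Tx'$. Since $w_{\le m}$ is invertible a.e.,
$$(z^0_{\le m})^{-1}z^0=(x_{\le m})^{-1}x'=y(x)_{\le N}\quad\text{a.e.}$$
Thus every bounded Borel function of $y(x)_{\le N}$ is a function of $z$. It does not depend on $w$, so multiplication by it is unchanged when we undo the Fourier transform. This proves the claim for $F$ depending on finitely many columns. The monotone class theorem gives it for all $F$.
\qed\end{pf}

\subsection{Invariant functions and the commutant}
The next lemma is an argument of the type used in Mackey's theory of imprimitivity. We need it for infinitely many and for finitely many columns.

\begin{lem}\label{l.imp}
Let either $\Omega=X_m$, $\Gamma=G$ and $\mu\in\M_m$ be ergodic, or $\Omega=X_{m,N}$ with $N\ge m$, $\Gamma=G_N$ and $\mu$ be a probability measure equivalent to Lebesgue measure. Let $H$ be a closed subgroup of $K$ preserving the class of $\mu$. Then the representation $T^L$ of $H$ in $L^2(\Omega,\mu)$ is a multiple of the left regular representation. If a bounded operator $A$ commutes with $T^R(\Gamma)$ and with multiplication by all bounded Borel $H$-invariant functions, then $A\in T^L(H)''$.
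\end{lem}
\begin{pf}
In both cases $\mu$ is $\Gamma$-ergodic. Choose a Borel set $C\subset K$ that meets every coset $Hk$ once, and put $\Lambda=\{x\in\Omega\mid x_{\le m}\in C\}$. The map $(h,z)\mapsto hz$ is a Borel isomorphism of $H\times\Lambda$ onto the conull set $\{x_{\le m}\in K\}$. Let $\zeta$ be the image of $\mu$ on $\Lambda$, and $dh$ a left Haar measure on $H$. A Borel set $E$ is $\mu$-null if and only if $\{h\mid hx\in E\}$ is Haar null for $\mu$-a.e. $x$. Hence $\mu\sim dh\otimes\zeta$, and
$$L^2(\Omega,\mu)=L^2\big(\Lambda,\zeta;L^2(H)\big).$$
Let $\lambda$ and $\rho$ be the left and the right regular representations in $L^2(H)$. The operator $T^L_h$ acts as $\lambda_h$ in every fibre, which proves the first claim.

Fix $t\in\Gamma$. For a.e. $z$ we can write $zt=c(z)z^t$ with $c(z)\in H$ and $z^t\in\Lambda$. Then $(hz)t=hc(z)z^t$, the map $z\mapsto z^t$ preserves the class of $\zeta$, and
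$$(T^R_tf)(z)=r(z)\,\rho_{c(z)}f(z^t)$$
with a positive scalar $r(z)$. The operator $A$ commutes with $L^\infty(\Lambda,\zeta)$. So it is given by a bounded measurable field of operators $A(z)$ in $L^2(H)$. The relation $AT^R_t=T^R_tA$ reads
$$A(z)=\rho_{c(z)}A(z^t)\rho_{c(z)}^{-1}\quad\text{for a.e. }z.$$

Define $B(hz)=\rho_hA(z)\rho_h^{-1}$. The last formula says that $B(xt)=B(x)$ a.e. Applying ergodicity to countably many matrix coefficients, we find that $B$ equals a constant operator $B_0$ a.e. So for a.e. $z$ we have $\rho_hA(z)\rho_h^{-1}=B_0$ for a.e. $h$, and by continuity for all $h$. It follows that $A(z)=B_0$ a.e. and $B_0\in\rho(H)'$. By the commutation theorem for locally compact groups, $\rho(H)'=\lambda(H)''$. Hence $A\in T^L(H)''$.
\qed\end{pf}

\begin{lem}\label{l.suff}
Let $\mu\in\M_m$ be ergodic and let $H_\mu$ be closed. Suppose there is a Borel set $X^0$ of full measure such that $x\in X^0$, $s\in K$ and $sx\in X^0$ imply $s\in H_\mu$. Then (\ref{e.com}) holds.
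\end{lem}
\begin{pf}
The inclusion $\supset$ is clear. For the other one we may assume $X^0\subset X_m^*$. Let $E$ be an $H_\mu$-invariant Borel set. Choose a $\sigma$-compact set $E_1\subset E\cap X^0$ with $\mu(E_1)=\mu(E)$. The set $D=y(E_1)$ is $\sigma$-compact, hence Borel.

If $x'\in X^0$ and $y(x')\in D$, then $x'=sx$ for some $x\in E_1$ and $s\in K$. By assumption $s\in H_\mu$, so $x'\in E$. Thus $E_1\subset y^{-1}(D)\cap X^0\subset E$, and $1_E=1_D\circ y$ a.e. By Lemma~\ref{l.row}, every $A\in({\mathfrak A}^\mu)'$ commutes with multiplication by $1_E$, and hence by all bounded Borel $H_\mu$-invariant functions. Now apply Lemma~\ref{l.imp}.
\qed\end{pf}

\subsection{The proof of Theorems \ref{t.irr}--\ref{t.eq}}
\begin{pf}{\it of Theorem~\ref{t.com}.}
Apply Lemma~\ref{l.key} with $\nu=\mu$. It shows that the group $S=H_\mu$ is algebraic, in particular closed. The set $X^0=X'\cap X''$ satisfies the assumption of Lemma~\ref{l.suff}, which gives (\ref{e.com}). The statement about $T^{L,\mu}$ is part of Lemma~\ref{l.imp}.
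\qed\end{pf}

\begin{pf}{\it of Theorem~\ref{t.irr}.}
If 1) and 2) hold, then $H_\mu=\{e\}$, and the commutant is trivial by Theorem~\ref{t.com}. Conversely, let $T^{R,\mu}$ be irreducible. Multiplication by a bounded invariant function lies in the commutant, so $\mu$ is ergodic. By Theorem~\ref{t.com} the regular representation of $H_\mu$ consists of scalar operators, so $H_\mu=\{e\}$. Two Gaussian measures are either equivalent or singular by the Feldman--H\'ajek theorem \cite{Bog}, and 1) follows.
\qed\end{pf}

\begin{pf}{\it of Theorem~\ref{t.eq}.}
If $\mu^s\sim\nu$, then $f\mapsto f\circ L_s^{-1}$ gives an equivalence of $T^{R,\mu}$ with $T^{R,\mu^s}$, and so with $T^{R,\nu}$. The case $m\ne m'$ is covered by Lemma~\ref{l.row}.

It remains to consider $m=m'$ and $S=\emptyset$. By Lemma~\ref{l.key}, $KX'\cap X''=\emptyset$. Take a $\sigma$-compact set $E_1\subset X'\cap X_m^*$ with $\mu(E_1)=1$, and put $D=y(E_1)$. The function $1_D\circ y$ equals $1$ a.e. for $\mu$, and $0$ a.e. for $\nu$. By Lemma~\ref{l.row} every intertwining operator is zero.
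\qed\end{pf}

\subsection{The proof of Lemma~\ref{l.key}}\label{s.key}
Let ${\mathcal P}_k$ be the space of real polynomials of degree at most $2$ in finitely many entries of $x_{>k}$. We first show that inequivalence can be detected by such polynomials. The entropy computation is in the spirit of H\'ajek's proof of the Gaussian dichotomy \cite{Haj}.

\begin{lem}\label{l.test}
Let $\mu,\nu\in\M_m$ be Gaussian, $\nu$ ergodic and $\mu\not\sim\nu$. Then there are $p_k\in{\mathcal P}_k$, $k\in\N$, such that the set $Y=\{x\mid p_k(x)\to0\}$ satisfies $\nu(Y)=1$ and $\mu(Y)<1$.
\end{lem}
\begin{pf}
We claim that on each ${\mathcal P}_k$ the functional $p\mapsto\int p\,d\mu$ is unbounded in the norm of $L^2(\nu)$. Suppose it is bounded on ${\mathcal P}_{k_0}$. Then there is $\phi\in L^2(\nu)$ with $\int p\,d\mu=\int p\phi\,d\nu$ for $p\in{\mathcal P}_{k_0}$. In particular $\int\phi\,d\nu=1$. By tail triviality and the reverse martingale theorem, $\E_\nu(\phi\mid x_{>k})\to1$ in $L^2(\nu)$. So for some $k\ge k_0$,
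\begin{equation}\label{e.quarter}
\Big|\int p\,d\mu-\int p\,d\nu\Big|\le\frac14\Vert p\Vert_{L^2(\nu)},\qquad p\in{\mathcal P}_k .
\end{equation}

Fix $M>k$, and let $\mu'$, $\nu'$ be the laws of $(x_{k+1},\dots,x_M)$ under $\mu$, $\nu$. They are non-degenerate by Lemma~\ref{l.qi}. Choose affine coordinates $z_i$ in which $\nu'$ is standard and $\mu'$ is a product of normal laws with means $c_i$ and variances $v_i$. Put $d_i=v_i+c_i^2-1$. Taking $p=\sum c_iz_i$ and $p=\sum d_i(z_i^2-1)$ in (\ref{e.quarter}), we get for the Euclidean norms $|c|\le1/4$ and $|d|\le\sqrt2/4$. Hence
$$\Big(\sum_i(v_i-1)^2\Big)^{1/2}\le|d|+|c|^2<\frac12 ,$$
and in particular $v_i>1/2$. The sum of the two relative entropies of $\mu'$ and $\nu'$ is
$$\frac12\sum_i\Big(\frac{(v_i-1)^2}{v_i}+c_i^2\Big(1+\frac1{v_i}\Big)\Big)<1 .$$
This bound does not depend on $M$. So the martingales $d\mu'/d\nu'$ and $d\nu'/d\mu'$, indexed by $M$, are uniformly integrable, and $\mu_{>k}\sim\nu_{>k}$. By Lemma~\ref{l.qi} we get $\mu\sim\nu$, a contradiction. The claim is proved.

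Choose $p_k\in{\mathcal P}_k$ with $\Vert p_k\Vert_{L^2(\nu)}\le2^{-k}$ and $\int p_k\,d\mu=1$. Then $\nu(Y)=1$. A polynomial of degree at most $2$ in Gaussian variables satisfies $\Vert p\Vert_4\le3\Vert p\Vert_2$ by hypercontractivity \cite[Chapter 5]{Jan}. Since $\Vert p_k\Vert_{L^2(\mu)}\ge1$, the Paley--Zygmund inequality for $p_k^2$ gives
$$\mu\big(|p_k|\ge1/2\big)\ge(3/4)^2\,3^{-4}\quad\text{for all }k.$$
So $p_k$ does not tend to $0$ in $\mu$-measure, and $\mu(Y)<1$.
\qed\end{pf}

\begin{pf}{\it of Lemma~\ref{l.key}.}
Fix $r\in K\setminus S$. Let $p_k$ and $Y_r=Y$ be given by Lemma~\ref{l.test} for the pair $\mu^r,\nu$. For $x\in X_m$ put
$$S_r(x)=\{s\in K\mid sx\in Y_r\}.$$

Let $\mathcal Q$ be the finite-dimensional space of polynomials of degree at most $2$ in the entries of $s$. The function $q_{k,x}(s)=p_k(sx)$ belongs to $\mathcal Q$. The functionals $\ell\in{\mathcal Q}^*$ with $\ell(q_{k,x})\to0$ as $k\to\infty$ form a linear subspace. It is the annihilator of some subspace ${\mathcal Q}_x\subset{\mathcal Q}$. Taking for $\ell$ the evaluation at $s$, we see that $S_r(x)$ is the set of common zeros of ${\mathcal Q}_x$ in $K$. In particular it is closed.

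Since $p_k$ depends only on $x_{>k}$, we have $S_r(xt)=S_r(x)$ for $t\in G$. For an open set $O\subset K$, the set $\{x\mid S_r(x)\cap O\ne\emptyset\}$ is the projection of a Borel subset of $X_m\times K$. So it is analytic, and therefore $\mu$-measurable. It is $G$-invariant, so its measure is $0$ or $1$. A closed set is determined by the members of a countable base that it meets. Hence there are a Borel set $X_r'$ with $\mu(X_r')=1$ and a closed set $S_r\subset K$ such that
$$S_r(x)=S_r\quad\text{for all }x\in X_r'.$$
Consequently $\mu^s(Y_r)=1$ for $s\in S_r$, and $\mu^s(Y_r)=0$ for $s\notin S_r$. Since $\nu(Y_r)=1$ and $\mu^r(Y_r)<1$, we get $S\subset S_r$ and $r\notin S_r$.

Thus $S=\bigcap_{r\notin S}S_r$, which proves the first claim. By the Lindel\"of property, $S=\bigcap_jS_{r_j}$ for countably many $r_j$. The sets $X'=\bigcap_jX'_{r_j}$ and $X''=\bigcap_jY_{r_j}$ have the required properties.
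\qed\end{pf}

\section{The proofs for non-Gaussian product measures}

We use the following observation three times. Let a group be an increasing union of subgroups $\Gamma_N$, and let $T$ be a unitary representation of it. If contractions $A_N$ commute with $T(\Gamma_N)$, then the sequence $(A_N)$ has a cluster point in the weak operator topology, and every such point commutes with $T$.

\subsection{The proof of Theorem~\ref{t.prod}}\label{s.four}
We recall some facts from \cite{Eym}. The algebra ${\rm A}(K)$ consists of the coefficients $u(s)=(\lambda_sf,f')$ of the left regular representation of $K$. It is the predual of $\lambda(K)''$, with the pairing $\langle a,u\rangle=(af,f')$, and carries the predual norm. It is a regular commutative Banach algebra with spectrum $K$, and its compactly supported elements are dense. Multiplication by a continuous positive definite function $\varphi$ with $\varphi(e)=1$ is a contraction of ${\rm A}(K)$.

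Condition (\ref{e.four}) is modelled on the criterion for tail triviality of a Markov chain \cite{Der}, applied to a random walk on the dual of $K$. See \cite{CL} for the time-homogeneous theory of such walks.

\begin{pf}
Let $\pi_N$ be the Koopman representation of $K$ in $L^2(X_{m,N},dx_{\le N})$, and put $\xi_n=(d\mu_n/dx)^{1/2}$. Then $\pi_N=\pi_1^{\otimes N}$ and $\varphi_n(s)=(\pi_1(s)\xi_n,\xi_n)$. For $N\ge m$ the representation $\pi_N$ is a multiple of $\lambda$, and $\pi_m$ is equivalent to $\lambda$. So $\pi_N$ extends to a normal isomorphism of $\lambda(K)''$ onto $\pi_N(K)''$, and its coefficients lie in ${\rm A}(K)$.

Write $L^2(X_m,\mu)=L^2(X_{m,N})\otimes L^2(\mu_{>N})$ and $J_Nf=f\otimes\one$. Then $J_kf=J_N(f\otimes\xi_{k+1}\otimes\dots\otimes\xi_N)$ for $k\le N$, and the union of the ranges of the $J_k$ is dense. Put $\Phi_{k,N}=\prod_{k<n\le N}\varphi_n$. For $m\le k\le N$, $f,f'\in L^2(X_{m,k})$, $u(s)=(\pi_k(s)f,f')$ and $a\in\lambda(K)''$ we have
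\begin{equation}\label{e.pair}
\big((\pi_N(a)\otimes I)J_kf,J_kf'\big)=\langle a,u\,\Phi_{k,N}\rangle .
\end{equation}
Let ${\mathcal I}=\{u\in{\rm A}(K)\mid u(e)=0\}$. In (\ref{e.pair}), $u\in\mathcal I$ means that $f\perp f'$.

{\it Sufficiency.} Assume (\ref{e.four}) and fix $k\ge m$. The function $\Phi_k\in{\rm A}(K)$ has no zeros. By regularity, for each compact set there is an element of ${\rm A}(K)$ equal to $1/\Phi_k$ on it. The compactly supported elements of $\mathcal I$ are dense in $\mathcal I$, so $\Phi_k{\mathcal I}$ is dense in $\mathcal I$. Since $\Phi_k\Phi_{k,N}=\Phi_N$ and multiplication by $\Phi_{k,N}$ is a contraction, we get $\Vert u\Phi_{k,N}\Vert\to0$ for all $u\in\mathcal I$.

Let $A\in({\mathfrak A}^\mu)'$ and $N\ge k$. The operator $J_N^*AJ_N$ commutes with $G_N$. By Lemma~\ref{l.row} it also commutes with the bounded Borel $K$-invariant functions on $X_{m,N}$. By Lemma~\ref{l.imp} with $H=K$, it equals $\pi_N(a_N)$ for some $a_N\in\lambda(K)''$ with $\Vert a_N\Vert\le\Vert A\Vert$. If $f\perp f'$, then (\ref{e.pair}) gives
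$$|(AJ_kf,J_kf')|=|\langle a_N,u\Phi_{k,N}\rangle|\le\Vert A\Vert\,\Vert u\Phi_{k,N}\Vert\to0 .$$
So $J_k^*AJ_k$ is a scalar for every $k\ge m$, and hence $A$ is a scalar.

{\it Necessity.} Suppose that (\ref{e.four}) fails for some $u\in\mathcal I$. The norms $\Vert u\Phi_N\Vert$ do not increase, so $\Vert u\Phi_{m,N}\Vert\ge\Vert u\Phi_N\Vert\ge\delta>0$ for all $N\ge m$. Write $u(s)=(\pi_m(s)f,f')$, where $f\perp f'$. Choose $a_N$ in the unit ball of $\lambda(K)''$ with $\langle a_N,u\Phi_{m,N}\rangle\ge\delta$. The contraction $\pi_N(a_N)\otimes I$ commutes with $T^{R,\mu}(G_N)$. A weak cluster point $A$ of this sequence lies in $({\mathfrak A}^\mu)'$, and $(AJ_mf,J_mf')\ge\delta$ by (\ref{e.pair}). Since $J_mf\perp J_mf'$, the operator $A$ is not a scalar.
\qed\end{pf}

\subsection{A lacunary sequence of densities}
Both counterexamples come from a time-dependent random walk on $\R$ whose tail boundary is non-trivial but has no non-zero eigenvalue. Such boundaries are familiar from the work of Connes and Woods \cite{CW}. We construct what we need directly.

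Fix a Schwartz function $\chi>0$ with $\Vert\chi\Vert_2=1$ whose Fourier transform is supported in $[-1,1]$. One may take a multiple of $\psi^2*\psi^2$, where $\psi\ne0$ is a real Schwartz function and $\hat\psi$ is supported in $[-1/2,1/2]$. Put $\theta=7/2$, $\varepsilon_n=2^{-n-1}$ and
$$\eta_n(u)=\frac{\sqrt2}{3}\,\varepsilon_n^{1/2}\chi(\varepsilon_nu)\,\big(2+\cos(\theta^nu)\big)>0,\qquad n\in\N .$$
The unitary Fourier transform $\hat\eta_n$ is supported in three disjoint intervals of radius $\varepsilon_n$, centered at $0$ and $\pm\theta^n$. The integrals of $|\hat\eta_n|^2$ over them are $8/9$, $1/18$ and $1/18$. So $\eta_n^2$ and $|\hat\eta_n|^2$ are probability densities.

Let $P_n$ be independent random variables with densities $|\hat\eta_n|^2$. Then
\begin{equation}\label{e.P}
|P_n-\theta^n\omega_n|\le\varepsilon_n,\qquad\sum_n\varepsilon_n=\frac12 ,
\end{equation}
where $\omega_n$ is a function of $P_n$ taking the values $0,1,-1$ with probabilities $8/9$, $1/18$, $1/18$. Also,
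\begin{equation}\label{e.hel}
\int_\R\eta_n(u)\eta_n(u+\tau)\,du=\E\cos(\tau P_n).
\end{equation}

\begin{lem}\label{l.lac}
(i) Let $Q_n$ be random variables with $Q_n-\theta^n\omega_n\to0$ in probability. If $\E\cos(\tau Q_n)\to1$, then $\tau=0$.

(ii) For every $N$ there is a Borel function $f_N:\R\to\{-1,0,1\}$ such that $f_N\big(r+\sum_{n\le N}\theta^nj_n\big)=j_1$ whenever $|r|\le1$ and $j_1,\dots,j_N\in\{-1,0,1\}$.
\end{lem}
\begin{pf}
(i) We have $\E\cos(\tau Q_n)=\frac89+\frac19\cos(\tau\theta^n)+o(1)$. So $\tau\theta^n/2\pi=k_n+o(1)$ with integers $k_n$. The integers $2k_{n+1}-7k_n$ tend to $0$, and so vanish for large $n$. For such $n$, the number $k_n$ is divisible by every power of $2$, so $k_n=0$. Hence $\tau\theta^n\to0$ and $\tau=0$.

(ii) Suppose two sequences $(j_1,\dots,j_N)$ differ for the last time at the index $n$. Then the corresponding sums differ by at least
$$\theta^n-2\sum_{1\le i<n}\theta^i=\frac{\theta^n}{5}+\frac{14}{5}>2 .$$
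So the closed intervals of radius $1$ around these sums are disjoint.
\qed\end{pf}

\subsection{The proof of Theorem~\ref{t.ex}(a)}
\begin{pf}
Let $u_{kn}$ and $\sigma_{kn}$, $1\le k\le m$, $n\in\N$, be independent. The variable $u_{kn}$ has density $\eta_n^2$, and $\sigma_{kn}$ equals $1$ or $-1$ with probabilities $2/3$ and $1/3$. Choose $R_n\ge n$ such that $|u_{kn}|\le\log R_n$ with probability at least $1-2^{-n}$. Put $c_{kn}=R_n^3$ if $n\equiv k\pmod m$, and $c_{kn}=1$ otherwise. Let $\mu$ be the law of the matrix
$$x_{kn}=\sigma_{kn}c_{kn}\exp(u_{kn}).$$
It is a product of measures equivalent to Lebesgue measure, so $\mu\in\M_m$ and $\mu$ is ergodic.

{\it Singularity.} Suppose $\mu^s$ and $\mu$ are not singular. By the Borel--Cantelli lemma, $\mu$-a.s. we have $|x_{jn}/x_{kn}|\le1/n$ for $j\ne k$ and all large $n\equiv k\pmod m$. So along these $n$ the line $\R x_n$ tends to $\R e_k$ a.s. for $\mu$, and to $\R se_k$ a.s. for $\mu^s$. Hence $s$ is diagonal.

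If $s_{kk}<0$, the frequency of positive entries in the $k$-th row is $2/3$ for $\mu$ and $1/3$ for $\mu^s$, which is impossible. So $s_{kk}=\exp\tau_k$. By Kakutani's theorem and (\ref{e.hel}), $\E\cos(\tau_kP_n)\to1$. By Lemma~\ref{l.lac}(i), $\tau_k=0$ for all $k$, that is, $s=e$.

{\it Reducibility.} Consider the one-parameter group
$$\pi_N\big({\rm diag}(\exp(-\tau),1,\dots,1)\big)\otimes I$$
in $L^2(X_{m,N})\otimes L^2(\mu_{>N})$. It commutes with $T^{R,\mu}(G_N)$. In the coordinates $(\sigma_{kn},u_{kn})$, with Lebesgue measure in the $u_{kn}$, it shifts each of $u_{11},\dots,u_{1N}$ by $\tau$.

Take the Fourier transform in these $N$ variables, and call the dual variables $P_1,\dots,P_N$. The group becomes multiplication by $\exp(i\tau\Sigma_N)$, where $\Sigma_N=\sum_{n\le N}P_n$. So the contraction $A_N=f_N(\Sigma_N)$ commutes with $T^{R,\mu}(G_N)$.

The constant function $\one\in L^2(X_m,\mu)$ becomes the product of $\prod_{n\le N}\hat\eta_n(P_n)$ and a function of the other variables. Let $v$ be the vector obtained from $\one$ by replacing the factor $\hat\eta_1$ by $\omega_1\hat\eta_1$. It does not depend on $N$, and
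\begin{equation}\label{e.v}
(v,\one)=\E\,\omega_1=0,\qquad\Vert v\Vert^2=\E\,\omega_1^2=1/9 .
\end{equation}
By (\ref{e.P}) and Lemma~\ref{l.lac}(ii), $A_N\one=v$ for all $N$. A weak cluster point $A$ of $(A_N)$ commutes with $T^{R,\mu}$ and satisfies $A\one=v$. By (\ref{e.v}) it is not a scalar.
\qed\end{pf}

\subsection{The proof of Theorem~\ref{t.ex}(b)}
\begin{pf}
We take the entries $x_{kn}$, $k<n$, of $x\in B^\N$ to be independent, with the following laws.
\begin{itemize}
\item For $n\ge1$, the entry $x_{1,n+1}$ has density $\eta_n^2$.
\item For $n\ge2$, the entry $x_{2,n+1}$ is normal with mean $1$ and standard deviation $10^{-3}7^{-n}$. Recall that $x_{22}=1$.
\item The rows $k\ge3$ are defined recursively. For $n>k$ choose $C_{kn}>0$ such that, for each $j<k$, we have $|x_{jn}|\le C_{kn}$ with probability at least $1-1/n$. Let $x_{kn}$ be centered normal with standard deviation $nC_{kn}$.
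\end{itemize}
Let $\mu$ be the resulting measure, and let $B(N)\subset B_0^\N$ be the group of unitriangular $N\times N$ matrices. Right multiplication by $B(N)$ changes only the upper left $N\times N$ corner of $x$. It acts on this corner transitively and preserves Lebesgue measure. So $\mu$ is right quasi-invariant, and it is ergodic by Kolmogorov's zero-one law.

Take the variables $P_n$ independent of the second row. Since $|P_n|\le2\theta^n$,
\begin{equation}\label{e.err}
\E\sum_{n\ge1}|x_{2,n+1}-1|\,|P_n|\le2\cdot10^{-3}\sum_{n\ge2}2^{-n}=10^{-3}.
\end{equation}

{\it Singularity.} Let $s\in B^\N\setminus\{e\}$. Suppose first that $s_{jk}\ne0$ for some $j<k$ with $k\ge3$. For $n>k$, the entry $(sx)_{jn}$ is the sum of $s_{jk}x_{kn}$ and a variable independent of it. Bounding the normal density by its maximum, we get
$$\mu^{L_s}\big(|x_{jn}|\le C_{kn}\big)\le\frac1{n|s_{jk}|},\qquad
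\mu\big(|x_{jn}|\le C_{kn}\big)\ge1-\frac1n .$$
Letting $n\to\infty$ gives $\mu^{L_s}\perp\mu$.

In the remaining case $s=I+\tau E_{12}$ with $\tau\ne0$, where $E_{12}$ is the matrix unit. Then $L_s$ adds $\tau x_{2,n+1}$ to $x_{1,n+1}$, and both measures have independent columns. By (\ref{e.hel}), the Hellinger integral for the column $n+1$ equals $\E\cos(\tau Q_n)$ with $Q_n=x_{2,n+1}P_n$. By (\ref{e.P}) and (\ref{e.err}), $Q_n-\theta^n\omega_n\to0$ in probability. By Lemma~\ref{l.lac}(i), these integrals do not tend to $1$. Kakutani's theorem gives $\mu^{L_s}\perp\mu$.

{\it Reducibility.} Write $L^2(B^\N,\mu)$ as the tensor product of $L^2(B(N+1))$, with Lebesgue measure, and the $L^2$-space of the remaining entries. Let $I+\tau E_{12}$ act by left translation on the first factor only. This one-parameter unitary group commutes with $T^{R,\mu}(B(N+1))$.

After the Fourier transform in $x_{12},\dots,x_{1,N+1}$, with dual variables $P_1,\dots,P_N$, the group becomes multiplication by $\exp(-i\tau\Sigma_N)$, where
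$$\Sigma_N=\sum_{n\le N}x_{2,n+1}P_n .$$
So the contraction $A_N=f_N(\Sigma_N)$ commutes with $T^{R,\mu}(B(N+1))$.

Define $v$ as in part (a), so that (\ref{e.v}) holds. By (\ref{e.P}), (\ref{e.err}) and Markov's inequality, we have $|\Sigma_N-\sum_{n\le N}\theta^n\omega_n|\le1$ outside an event of probability at most $2\cdot10^{-3}$. By Lemma~\ref{l.lac}(ii),
$$\Vert A_N\one-v\Vert^2=\E\,|f_N(\Sigma_N)-\omega_1|^2\le8\cdot10^{-3}<\frac1{16}.$$
A weak cluster point $A$ of $(A_N)$ commutes with $T^{R,\mu}$ and satisfies $\Vert A\one-v\Vert\le1/4$. By (\ref{e.v}), the distance from $v$ to ${\mathbb C}\one$ is $1/3$. Hence $A$ is not a scalar, and $T^{R,\mu}$ is reducible.
\qed\end{pf}

\end{document}
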